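\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\def\R{\mathbb{R}}
\def\P{{\sf P}}
\def\E{{\sf E}}
\def\1{{\bf 1}}
\def\cT{\mathcal{T}}
\def\cS{\mathcal{S}}
\def\ts{\tau_*}

\title[Ballistic annihilation with arbitrary initial data]{Continuum ballistic annihilation with arbitrary initial data: well-posedness, hydrodynamic limits, and pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the initial value problem for the continuum 1-D ballistic annihilation model $A+A\to\varnothing$ with an arbitrary finite atomless mass distribution and an arbitrary Borel velocity field.
The solution exists for all times, is unique, and is a contraction in total variation.
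The main result derives this model from particles.
A system of $n$ particles sampled from a phase space distribution has a deterministic limit whenever the velocity is a function of the position, and whenever the positions have a density.
If both conditions fail, the limit need not exist.
We also find the limit in the presence of velocity noise of the critical order $1/n$, which couples the continuum dynamics to the classical homogeneous model.
Finally, we show that the macroscopic collisions of every solution form a real tree of finite length, on which the dynamics acts by pruning.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In ballistic annihilation, particles move along a line at constant velocities and disappear in pairs when they meet.
The model has been studied for four decades as an example of reaction kinetics with strong correlations \cite{EF85,BNRL93,Piasecki95,Droz95,ST17,BM20,HST21}.
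Nearly all of this work concerns statistically homogeneous initial states.
We consider the macroscopic question: how does a large cloud of particles evolve when its density and velocity vary in space?

Kovchegov and Zaliapin \cite{KZ} proposed a continuum model for this situation.
They solved it for a constant density and a velocity that alternates finitely many times between $+1$ and $-1$.
In that case mass is absorbed by moving {\it sinks}, and the evolution is a pruning of the level set tree of the velocity potential.
They noted that no general description of the dynamics was available, and suggested that general potentials be studied by means of real trees.
The present work gives such a description, with no regularity assumptions, and proves that it is the limit of the particle system.

\subsection{The continuum model}
Let $g$ be the initial mass distribution and $v$ the initial velocity.
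We describe the state by the time $\tau(x)$ at which the mass that starts from $x$ is annihilated.
Mass can be lost in two ways.
It can meet mass that comes from a macroscopic distance.
It can also meet its own infinitesimal neighbors.
The latter happens at a {\it focusing time} $\ts(x)$, which equals $-1/v'(x)$ for a smooth decreasing $v$.
Our definition of a solution has three rules.
Living trajectories do not cross; a collision removes equal masses; and mass that disappears before its focusing time has a collision partner.

These rules determine $\tau$ for every finite atomless $g$ and every Borel $v$ (Section~\ref{sec:cont}, Theorem~\ref{thm:uniq}, and Section~\ref{sec:hydro}, Theorem~\ref{thm:cold}).
There may be infinitely many sinks, and they need not be tracked individually.
Focusing cannot be left out of the definition.
Already for a constant density and a Lipschitz velocity, a sink can travel along a caustic and absorb different masses from its two sides (Example~\ref{ex:caustic}).

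\subsection{Hydrodynamic limits}
Sample $n$ particles independently from a distribution $F$ of positions and velocities, and give each one the mass $1/n$.
Section~\ref{sec:hydro} establishes the following picture as $n\to\infty$.
\begin{itemize}
\item If the velocity is a function of the position, and the positions have no atoms, then the survivors converge almost surely to the solution of the continuum model (Theorem~\ref{thm:cold}).
For piecewise smooth $v$, the limit does not depend on the microscopic arrangement of the particles.
\item If the positions have a density, then the limit exists for {\it every} conditional law of the velocities.
An instantaneous initial layer leaves at most one velocity at each point, and the continuum model takes over from there (Theorem~\ref{thm:general}).
\item If neither condition holds, then the surviving fraction can oscillate forever, even though the positions have no atoms (Theorem~\ref{thm:counter}).
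\item Bounded velocity noise of order $o(1/n)$ does not affect the limit.
Noise of order $1/n$ makes the density evaporate between the sinks, at a rate given by the homogeneous model run on an explicit local clock (Theorem~\ref{thm:warm}).
\end{itemize}
The convergence results all come from one principle (Theorem~\ref{thm:ltg}): the evolution of the whole system is determined by the surviving fractions of short isolated intervals.

\subsection{Annihilation as pruning}
The macroscopic collisions of a solution define an {\it effective potential}, and hence a real tree of finite length.
The dynamics prunes this tree, with a pruning function equal to the width of a subtree divided by the velocity drop across it (Section~\ref{sec:tree}, Theorem~\ref{thm:tree}).
For velocities $\pm1$ and unit density, the effective potential is the velocity potential and the pruning function is the tree length, as in \cite{KZ}.

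\subsection{Relation to earlier work}
Besides \cite{KZ}, the closest work is that of Belitsky and Ferrari \cite{BF95}, who obtained scaling limits for two velocities from a correspondence with surface growth.
For sticky particles, a general macroscopic theory was built in \cite{ERS96,BG98} on the conservation of mass and momentum.
Annihilation conserves neither quantity.

We use instead the fact that the collisions form a stable matching in the sense of Gale and Shapley \cite{GS62}, in which each particle prefers an earlier meeting.
For finite or locally finite point sets, uniqueness of such matchings is a familiar consequence of the absence of infinite chains of ever better pairs; see \cite{HPPS09}.
Related continuum matchings are studied in \cite{HHP06,ERS24}.
Our uniqueness proof is a measure-theoretic version of the chain argument.
The new difficulties are that ties occur, that mass can be matched at distance zero, and that the preferences are discontinuous on the diagonal.
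We also use the known observation that one added particle creates one discrepancy; see, e.g., \cite{BM20}.

\medskip
Section~\ref{sec:part} collects the facts about particle systems that we need.
Section~\ref{sec:cont} defines the continuum model and proves uniqueness.
Existence and the limit theorems are in Section~\ref{sec:hydro}, and the tree is constructed in Section~\ref{sec:tree}.
Section~\ref{sec:disc} discusses what remains open.

\section{Particle systems}\label{sec:part}

\subsection{Finite configurations}
A {\it particle} is a point $p=(x,u)\in\R^2$, with position $x$, velocity $u$, and trajectory $t\mapsto x+tu$.
Particles $p=(x,u)$ and $q=(y,w)$ with $x\ne y$ have the {\it meeting time} $T(p,q)\in(0,\infty]$ given by
\[
\frac1{T(p,q)}=\max\Big\{\frac{u-w}{y-x},\,0\Big\}.
\]
The function $T$ is continuous on $\{x\ne y\}$.
For $t>0$, a set $E\subset\R^2$ is called {\it $t$-ordered} if
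\[
(y-x)\big(y-x+t(w-u)\big)\ge0\quad\text{for all }(x,u),(y,w)\in E.
\]
For $x\neq y$ this inequality says that $T\ge t$.
The closure of a $t$-ordered set is $t$-ordered.

A {\it configuration} $\xi$ is a finite set of particles with distinct positions.
To run the dynamics, examine the pairs with $T<\infty$ in order of increasing $T$, and remove a pair if both members are still present.
Ties are resolved by a fixed Borel order on pairs, for instance the lexicographic one; the limits below do not depend on this choice.
Members of a removed pair are {\it partners}, and $T$ is their {\it death time}.
A particle that is never removed is its own partner, with death time $\infty$.

Let $\xi_t$ be the set of particles with death time greater than $t$.
It is $t$-ordered, and $(\xi_s)_t=\xi_t$ for $s\le t$.
We write $\xi\cap I$ for the particles that start in an interval $I$.

\begin{lem}[{\bf Contraction}]\label{lem:contr}
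Let $\xi,\xi'$ be configurations, $I$ an interval, and $t>0$.
\begin{itemize}
\item[(a)] $|\xi_t\triangle\xi'_t|\le|\xi\triangle\xi'|$.
\item[(b)] $|(\xi_t\cap I)\triangle(\xi\cap I)_t|$ is at most the number of particles of $\xi\cap I$ that die by time $t$ with a partner that starts outside $I$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Run both systems together, examining the pairs in their common order.
Suppose a pair is removed from one system but not from the other.
Then at least one of its members is absent from the other system.
So the symmetric difference loses at least one element and gains at most one.
In all other steps it is unchanged.

(b) The same argument applies to the pairs inside $I$.
The removal of a pair with exactly one member in $I$ increases the symmetric difference by at most one.
\end{proof}

For a sequence of configurations $\xi^n$, put
\[
f_n=\frac1n\sum_{p\in\xi^n}\delta_p,\qquad \nu^n_t=\frac1n\sum_{p\in\xi^n_t}\delta_p .
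\]
Survivors are recorded at their initial coordinates.
The physical state at time $t$ is the image of $\nu^n_t$ under the continuous map $(x,u)\mapsto(x+tu,u)$.
We write $\nu^n\Rightarrow\nu$ if $\nu^n_t\to\nu_t$ weakly for all $t>0$ outside a countable set.
The total variation norm of a measure is denoted by $\|\cdot\|$.

Suppose $\xi^n$ consists of $n$ independent particles, or of those among them that lie in a fixed set.
If $|\phi|\le1$, resampling one particle changes $\int\phi\,d\nu^n_t$ by at most $2/n$, by Lemma~\ref{lem:contr}(a).
The bounded differences inequality \cite{McD89} then gives, for every $t$,
\begin{equation}\label{eq:conc}
\P\Big(\Big|\int\phi\,d\nu^n_t-\E\int\phi\,d\nu^n_t\Big|>\varepsilon\Big)\le2e^{-n\varepsilon^2/2}.
\end{equation}
Convergence of the expectations therefore implies almost sure convergence.

\subsection{The homogeneous system}\label{sec:hom}
Let $\mu$ be a finite measure on $[-M,M]$.
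The {\it homogeneous system} starts from a Poisson process on $\R^2$ with intensity $dx\,\mu(du)$.
Gaps longer than $2Mt$ cut it into finite clusters that do not interact up to time $t$, so its dynamics is well defined.
The particles alive after time $t$ have intensity $dx\,\mu^t(du)$.
Here $(d\mu^t/d\mu)(u)$ is the probability that a particle added at $(0,u)$ is alive after time $t$, and it is positive.
As $t\to\infty$, the measures $\mu^t$ decrease to a measure $\mu^\infty$.

\begin{lem}[{\bf Final state}]\label{lem:final}
The measure $\mu^\infty$ is zero or a single atom.
Moreover, $\|\mu^\infty-\tilde\mu^\infty\|\le\|\mu-\tilde\mu\|$.
\end{lem}

\begin{proof}
If the first claim fails, then $\mu^\infty$ charges both $(-\infty,a]$ and $(a,\infty)$ for some $a$.
By ergodicity, some immortal particle with velocity above $a$ starts to the left of an immortal particle with velocity at most $a$.
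These two particles meet, which is impossible.

For the second claim, couple the two Poisson processes so that their symmetric difference has intensity $dx\,|\mu-\tilde\mu|$, and restrict both to $[0,L]$.
Up to time $t$ the restriction affects only the two boundary clusters, whose expected sizes are bounded in $L$.
Lemma~\ref{lem:contr}(a) gives $L\|\mu^t-\tilde\mu^t\|\le L\|\mu-\tilde\mu\|+O(1)$.
Let $L\to\infty$ and then $t\to\infty$.
\end{proof}

For an arbitrary finite measure $\mu$ on $\R$, define $\mu^\infty$ as the total variation limit of $(\mu|_{[-M,M]})^\infty$ as $M\to\infty$.
The limit exists by Lemma~\ref{lem:final}, and both conclusions of that lemma pass to it.

\begin{lem}[{\bf Local convergence}]\label{lem:local}
Let random configurations $\omega^n$, each with a tagged particle at position $0$, converge in distribution on bounded windows of positions to a locally finite configuration $\omega$.
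Suppose that particles more than $K$ apart never meet by time $t$, in $\omega^n$ or in $\omega$.
Suppose also that, almost surely, $\omega$ has distinct positions, has gaps longer than $K$ on both sides of $0$, has no three trajectories meeting at one point by time $t$, and has no two meeting exactly at time $t$.
Then the probability that the tagged particle is alive after time $t$ converges to the corresponding probability for $\omega$.
\end{lem}

\begin{proof}
The fate of the tagged particle depends only on the finite cluster between the two nearest gaps longer than $K+\varepsilon$, where $\varepsilon>0$ is small enough that such gaps exist.
Within the cluster, it depends only on which pairs meet by time $t$, and on the order of the meeting times of pairs that share a particle.
Almost surely these data are constant near $\omega$.
Apply the continuous mapping theorem.
\end{proof}

\section{The continuum model}\label{sec:cont}

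\subsection{Streams and focusing times}
A {\it stream} $f=(g,v)$ consists of a finite atomless Borel measure $g$ on $\R$ and a Borel function $v:\R\to\R$.
We identify $x$ with the particle $(x,v(x))$, and $f$ with the image of $g$ in $\R^2$.
In particular, we write $T(x,y)$ for meeting times.
``Almost every'' refers to $g$ unless another measure is named.

We write $I\downarrow x$ when $I$ runs through the half-open dyadic intervals that contain $x$.
By martingale convergence, every $h\in L^1(g)$ satisfies
\begin{equation}\label{eq:diff}
\lim_{I\downarrow x}\frac1{g(I)}\int_I h\,dg=h(x)\quad\text{for almost every }x.
\end{equation}

\begin{Def}[{\bf Focusing time}]
The focusing time $\ts:\R\to[0,\infty]$ is the $g$-essential supremum of the functions $t\,\1_E(x,v(x))$, over all $t>0$ and all closed $t$-ordered sets $E$.
\end{Def}

Thus $\ts\ge t$ almost everywhere on any $t$-ordered set.
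An essential supremum is attained along a countable subfamily, so we may fix closed $t_k$-ordered sets $E_k$ with
\begin{equation}\label{eq:Ek}
\ts(x)=\sup\{t_k:\ (x,v(x))\in E_k\},\qquad\sup\emptyset=0.
\end{equation}

\begin{lem}[{\bf Formula for the focusing time}]\label{lem:focus}
The identity
\begin{equation}\label{eq:ts}
\ts=1/\max\{-v',0\}
\end{equation}
holds almost everywhere in each of the following situations.
\begin{itemize}
\item[(a)] The function $v$ is $C^1$ on an open set of full $g$-measure.
\item[(b)] The measure $g$ is absolutely continuous, and we restrict to the set $D$ where $v$ has an approximate derivative $v'$.
\end{itemize}
In case {\rm(b)}, $\ts=0$ almost everywhere outside $D$.
Also, $D$ is covered up to a null set by countably many Borel sets $D_j$, on each of which $(v,v')=(w_j,w_j')$ for some $w_j\in C^1(\R)$.
\end{lem}

\begin{proof}
Let $w$ be a $C^1$ function.
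Near a point with $w'>-1/t$, the graph of $w$ is $t$-ordered.
Near a point with $w'<-1/t$, no two points of the graph form a $t$-ordered set.
Since $g$ has no atoms, this proves \eqref{eq:ts}, with $w'$ in place of $v'$, almost everywhere on $\{v=w\}$.
Part (a) follows.

By Whitney's theorem \cite[Theorem 3.1.16]{Fed69}, a function that is approximately differentiable on a measurable set agrees there with a $C^1$ function, outside a set of arbitrarily small Lebesgue measure.
The derivatives agree at density points of the coincidence set.
This gives the sets $D_j$ and the formula in (b).
Finally, $x+t_kv(x)$ is nondecreasing on $\{x:(x,v(x))\in E_k\}$.
Monotone functions are differentiable almost everywhere, so almost every point of this set lies in $D$.
\end{proof}

\subsection{Solutions}
To cover velocity noise, we allow mass to evaporate before it is hit.
A {\it profile} is a Borel function $R:\R\times[0,\infty)\to[0,1]$ that is nonincreasing and right-continuous in $t$, with $R(x,t)>0$ exactly when $t<\ts(x)$.
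We set $R(x,0-)=1$.
The basic case is the {\it cold} profile
\[
R(x,t)=\1_{\{t<\ts(x)\}},
\]
and it is understood whenever no profile is named.

\begin{Def}[{\bf Solution}]\label{def:sol}
A solution for the stream $(g,v)$ and the profile $R$ is a Borel function $\tau:\R\to[0,\infty]$ together with a finite symmetric measure $\pi$ on $\{(x,y):x\ne y\}$, such that:
\begin{itemize}
\item[(A1)] $T(x,y)\ge\min\{\tau(x),\tau(y)\}$ for all distinct $x,y$ in some Borel set of full $g$-measure.
\item[(A2)] $\tau(x)=\tau(y)=T(x,y)<\infty$ for $\pi$-almost every $(x,y)$.
\item[(A3)] The marginal of $\pi$ has a density $\kappa$ with respect to $g$, and
\[
R(x,\tau(x))\le\kappa(x)\le R(x,\tau(x)-)\quad\text{for almost every $x$ with }\tau(x)<\infty .
\]
\end{itemize}
The surviving mass at time $t>0$ is $\nu_t=R(x,t)\1_{\{\tau(x)>t\}}\,f$.
\end{Def}

By (A1), the set $\{\tau\ge t\}$ is $t$-ordered up to a null set.
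Hence
\begin{equation}\label{eq:below}
\tau\le\ts\quad\text{almost everywhere.}
\end{equation}
For the cold profile, (A3) says that $\kappa\le1$, with equality on $\{\tau<\ts\}$, and $\nu_t$ is the restriction of $f$ to $\{\tau>t\}$.

\begin{ex}[{\bf Two velocities}]\label{ex:two}
Let $g$ be Lebesgue measure on an interval, and let $v=H'$, where $H$ is a positive excursion with finitely many slopes $\pm1$.
This is the setting of \cite{KZ}, with potential $-H$.
Match each point on a rising segment to the next point at the same level, and let $\tau$ be half the distance between matched points.
The matching preserves $g$, so (A2) and (A3) hold.
Suppose that $x<y$, $v(x)=1$, $v(y)=-1$, and that $\tau(x)$ and $\tau(y)$ both exceed $T(x,y)=(y-x)/2$.
Then the partner of $x$ lies beyond $y$, so $H(y)>H(x)$.
Likewise $H(x)>H(y)$.
This contradiction proves (A1).
\end{ex}

\begin{ex}[{\bf A sink on a caustic}]\label{ex:caustic}
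Let $g$ be Lebesgue measure on $[0,e]$, with $v=0$ on $[0,1]$ and $v(y)=-\log y$ on $[1,e]$.
Then $\ts=\infty$ on $[0,1)$ and $\ts(y)=y$ on $(1,e]$.
The curve $\sigma(t)=t-t\log t$ is concave and decreases from $1$ to $0$ on $[1,e]$.
The trajectory of $y\in[1,e]$ is its tangent at time $y$.
Put $\tau=\sigma^{-1}$ on $[0,1]$ and $\tau(y)=y$ on $[1,e]$.
On $\{x<y\}$, let $\pi$ be the image of the measure $\log t\,dt$ on $[1,e]$ under $t\mapsto(\sigma(t),t)$.

Then $T(\sigma(t),t)=t$, while $\kappa=1$ on $[0,1]$ and $\kappa(y)=\log y$ on $[1,e]$.
So (A2) and (A3) hold.
Two points of $[1,e]$ meet at their logarithmic mean, which exceeds the smaller one.
Points $x<1<y$ meet at a time $T\ge1$ with $x=y-T\log y\ge\sigma(T)$, so $T\ge\tau(x)$.
Thus (A1) holds.

The single sink $\sigma$ absorbs mass $1$ from the left and mass $e-1$ from the right.
The excess $e-2$ annihilates itself by focusing.
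Consequently, a balance between the masses absorbed on the two sides of a sink, as used in \cite[Section 4.2]{KZ}, cannot serve as a general definition.
\end{ex}

\subsection{Uniqueness}
Condition (A1) permits one trajectory to end on another one that continues.
The next lemma rules this out, because a continuing particle is screened by its neighbors.

\begin{lem}[{\bf Screening}]\label{lem:screen}
If $\tau$ satisfies {\rm(A1)}, then there is a Borel set $G$ of full measure on which {\rm(A1)} holds and such that, for distinct $x,y\in G$ with $T(x,y)<\infty$,
\[
T(x,y)\le\min\{\tau(x),\tau(y)\}\quad\Longrightarrow\quad\tau(x)=\tau(y)=T(x,y).
\]
\end{lem}

\begin{proof}
Let $G_0$ be the set in (A1).
For each rational $s$, delete the points of $G_0\cap\{\tau>s\}$ that are isolated in this set from the left or from the right.
Only countably many points are deleted, so the remaining set $G$ has full measure.

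Suppose that $x,y\in G$ and that $T=T(x,y)$ satisfies $T<\tau(x)$ and $T\le\tau(y)$.
Choose a rational $s\in(T,\tau(x))$.
There is $z\in G_0$ strictly between $x$ and $y$ with $\tau(z)>s$.
By (A1), $z$ has not met $x$ by time $T$.
Since $y$ reaches $x$ at time $T$, it must have passed $z$ earlier.
Thus $T(z,y)<T\le\min\{\tau(z),\tau(y)\}$, contrary to (A1).
\end{proof}

\begin{thm}[{\bf Uniqueness}]\label{thm:uniq}
Any two solutions $(\tau,\pi)$ and $(\tau',\pi')$ for the same stream and profile satisfy $\tau=\tau'$ almost everywhere.
\end{thm}

\begin{proof}
Let $A=\{\tau<\tau'\}$, $B=\{\tau'<\tau\}$, and $\theta=\min\{\tau,\tau'\}$.
The function $\theta$ is finite on $A\cup B$.
Write $r(x)=R(x,\theta(x))$ there.
By (A3) and \eqref{eq:below},
\begin{equation}\label{eq:kappa}
\kappa\ge r>0\ \text{ almost everywhere on }A,\qquad \kappa\le r\ \text{ almost everywhere on }B.
\end{equation}
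Indeed, on $A$ we have $\theta=\tau<\tau'\le\ts$.
On $B$ we have $\theta<\tau$, so either $\kappa\le R(x,\tau-)\le r$, or $\tau=\infty$ and $\kappa=0$ by (A2).

For $\pi$-almost every $(x,y)$, both points lie in the set $G$ that Lemma~\ref{lem:screen} gives for $\tau'$.
If in addition $x\in A$, then $T(x,y)=\tau(x)<\tau'(x)$.
The lemma forces $\tau'(y)<T(x,y)=\tau(y)$.
In other words,
\[
y\in B\quad\text{and}\quad\theta(y)<\theta(x).
\]
Using \eqref{eq:kappa} and the symmetry of $\pi$, we obtain
\[
\int_A e^{-\theta}r\,dg\le\int_{\{x\in A\}}e^{-\theta(x)}d\pi\le\int_{\{x\in A\}}e^{-\theta(y)}d\pi\le\int_Be^{-\theta}\kappa\,dg\le\int_Be^{-\theta}r\,dg .
\]
The second inequality is strict if $g(A)>0$.
Exchanging the two solutions gives the opposite inequality between the outer terms, and it is strict if $g(B)>0$.
Hence $g(A)=g(B)=0$.
\end{proof}

\section{Hydrodynamic limits}\label{sec:hydro}

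\subsection{From short intervals to the whole line}
Suppose that the empirical measures $f_n$ of configurations $\xi^n$ converge weakly to a stream $f=(g,v)$.
We say that $\xi^n$ has the {\it local profile} $R$ if, for almost every $x$ and every rational $t\in(0,\ts(x))$,
\begin{equation}\label{eq:L}
\lim_{I\downarrow x}\ \limsup_{n\to\infty}\ \left|\frac{|(\xi^n\cap I)_t|}{n\,g(I)}-R(x,t)\right|=0 .
\end{equation}
This condition concerns only the particles of $I$, evolving with all the others removed.

\begin{thm}[{\bf Local-to-global principle}]\label{thm:ltg}
Suppose that $f_n$ converges weakly to a stream $f$ and that $\xi^n$ has a local profile $R$.
Then a solution for $f$ and $R$ exists, and $\nu^n\Rightarrow\nu$.
\end{thm}

\begin{proof}
Let $\Gamma_n$ be the measure on $\R^2\times\R^2\times[0,\infty]$ that gives mass $1/n$ to the triple $(p,q,\zeta)$ for each $p\in\xi^n$, where $q$ is the partner of $p$ and $\zeta$ is its death time.
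It is symmetric in $(p,q)$, and both particle marginals equal $f_n$.
So the sequence $\Gamma_n$ is tight.
Pass to a subsequence that converges weakly to some $\Gamma$.
Both particle marginals of $\Gamma$ equal $f$, and we use the positions $x,y$ of $p,q$ as coordinates.
Let $\lambda_x$ be the conditional law of $\zeta$ given $x$, and let $\tau(x)$ be the largest point of its support.

\smallskip
{\bf Step 1: no crossing.}
For $s>0$, let $\Sigma_s\subset\R^2$ be the support of $\Gamma(p\in\cdot\,,\ \zeta>s)$.
Every neighborhood of a point of $\Sigma_s$ meets $\xi^n_s$ for all large $n$ in the subsequence.
The sets $\xi^n_s$ are $s$-ordered, and hence so is $\Sigma_s$.
For almost every $x$, we have $(x,v(x))\in\Sigma_s$ for all positive rational $s<\tau(x)$.
This proves (A1), and with it \eqref{eq:below}.

\smallskip
{\bf Step 2: collisions.}
The set $\{x=y\}\cup\{x\ne y,\ \zeta=T(p,q)\}$ is closed and carries every $\Gamma_n$.
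Therefore it carries $\Gamma$.
Let $\pi$ be the $(x,y)$-marginal of the restriction of $\Gamma$ to $\{x\ne y,\ \zeta<\infty\}$.
By the definition of $\tau$ and by symmetry, $\zeta\le\min\{\tau(x),\tau(y)\}$ holds $\Gamma$-almost everywhere.
Lemma~\ref{lem:screen} gives $\zeta=T(x,y)=\tau(x)=\tau(y)$ on the restricted set.
This proves (A2).
It also shows that the marginal density of $\pi$ satisfies
\begin{equation}\label{eq:atom}
\kappa(x)\le\lambda_x(\{\tau(x)\}).
\end{equation}

\smallskip
{\bf Step 3: comparison with an isolated interval.}
Fix a dyadic interval $I$ and a rational $t>0$.
By Lemma~\ref{lem:contr}(b),
\[
\Big|\Gamma_n(x\in I,\ \zeta>t)-\tfrac1n|(\xi^n\cap I)_t|\Big|\le\Gamma_n(x\in I,\ y\notin I,\ \zeta\le t).
\]
The endpoints of $I$ carry no mass.
By the portmanteau theorem and Step 2, the upper limit of the right side is at most $\int_I\kappa\1_{\{\tau\le t\}}\,dg$.
The limit points of $\Gamma_n(x\in I,\ \zeta>t)$ lie between $\int_I\lambda_x((t,\infty])\,dg$ and $\int_I\lambda_x([t,\infty])\,dg$.
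Divide by $g(I)$ and let $I\downarrow x$.
By \eqref{eq:diff} and \eqref{eq:L}, for almost every $x$ and every rational $t\in(0,\ts(x))$,
\begin{align}
\lambda_x((t,\infty])&\le R(x,t)+\kappa(x)\1_{\{\tau(x)\le t\}},\label{eq:up}\\
\lambda_x([t,\infty])&\ge R(x,t)-\kappa(x)\1_{\{\tau(x)\le t\}}.\label{eq:low}
\end{align}

\smallskip
{\bf Step 4: mass balance.}
For $t<\tau(x)$, the terms containing $\kappa$ vanish.
Taking limits from the right in \eqref{eq:up} and \eqref{eq:low} gives
\begin{equation}\label{eq:law}
\lambda_x((t,\infty])=R(x,t)\1_{\{\tau(x)>t\}}\quad\text{for all }t\ge0 .
\end{equation}
Let $\tau(x)<\infty$.
Then \eqref{eq:atom} and \eqref{eq:law} give $\kappa(x)\le R(x,\tau(x)-)$.
If $\tau(x)<\ts(x)$, apply \eqref{eq:low} with rational $t$ decreasing to $\tau(x)$.
Its left side is zero, so $\kappa(x)\ge R(x,\tau(x))$.
If $\tau(x)=\ts(x)$, the same bound holds because $R(x,\tau(x))=0$.
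This proves (A3).

\smallskip
Thus $(\tau,\pi)$ is a solution.
By Theorem~\ref{thm:uniq} and \eqref{eq:law}, the $(p,\zeta)$-marginal of $\Gamma$ does not depend on the subsequence.
So the $(p,\zeta)$-marginals of $\Gamma_n$ converge along the full sequence.
It follows that $\nu^n_t\to\nu_t$ at every $t>0$ that is not an atom of the limiting distribution of $\zeta$.
\end{proof}

\subsection{Cold streams}
The following lemma allows the configurations to be selected from a random sample in an arbitrary way.
This freedom will be needed for the initial layer.

\begin{lem}[{\bf Subsamples}]\label{lem:sub}
Let $p_1,p_2,\dots$ be independent particles with a law $F$ whose position marginal is atomless, and let $f\le F$ be a stream.
Almost surely, every sequence $\xi^n\subset\{p_1,\dots,p_n\}$ with $f_n\to f$ weakly has the cold local profile.
\end{lem}

\begin{proof}
Let $F_n$ be the empirical measure of $p_1,\dots,p_n$, and take the sets $E_k$ of \eqref{eq:Ek} for the stream $f$.
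Almost surely, $F_n\to F$ weakly, and $F_n(C)\to F(C)$ for each of the countably many closed sets $C=E_k\cap(\bar I\times\R)$ with $I$ dyadic.
The nonnegative measures $F_n-f_n$ converge weakly to $F-f$.
Hence $\limsup(F_n-f_n)(C)\le(F-f)(C)$, that is, $\liminf f_n(C)\ge f(C)$.

Put $A_k=\{x:(x,v(x))\in E_k\}$.
The configuration $\xi^n\cap I$ has $ng(I)+o(n)$ particles, and at most $ng(I\setminus A_k)+o(n)$ of them lie outside $E_k$.
For $t<t_k$, the particles in $E_k$ do not meet one another by time $t$.
Lemma~\ref{lem:contr}(a) gives
\[
\limsup_{n\to\infty}\Big|\tfrac1n|(\xi^n\cap I)_t|-g(I)\Big|\le2g(I\setminus A_k).
\]
If $t<\ts(x)$, then $x\in A_k$ for some $k$ with $t_k>t$.
Now \eqref{eq:diff} yields \eqref{eq:L} with $R=1$.
\end{proof}

\begin{thm}[{\bf Well-posedness and the cold limit}]\label{thm:cold}
Let $f=(g,v)$ be any stream.
\begin{itemize}
\item[(a)] A solution exists, and $\tau$ is unique up to a null set.
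\item[(b)] If $f$ is a probability measure and $\xi^n$ consists of $n$ independent particles with law $f$, then $\nu^n\Rightarrow\nu$ almost surely.
\item[(c)] Let $v$ be $C^1$ on an open set $O$ of full $g$-measure, and let $v_n\to v$ in $C^1_{\rm loc}(O)$.
If $\xi^n$ are any configurations on the graphs of $v_n$ whose empirical measures of positions converge weakly to $g$, then $\nu^n\Rightarrow\nu$.
\item[(d)] The solutions for two streams satisfy $\|\nu_t-\tilde\nu_t\|\le\|f-\tilde f\|$ for all $t>0$.
\end{itemize}
\end{thm}

\begin{proof}
Part (b) follows from Lemma~\ref{lem:sub} with $F=f$ and Theorem~\ref{thm:ltg}.
Multiplying $g$ and $\pi$ by the same positive constant preserves solutions.
So (a) follows from (b) and Theorem~\ref{thm:uniq}.

In (c), $f_n\to f$ weakly by the continuous mapping theorem.
Let $x\in O$ and $t<\ts(x)$, where $\ts$ is given by \eqref{eq:ts}.
On the closure of a sufficiently short interval $I\ni x$, we have $1+tv_n'>0$ for all large $n$.
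Then no two particles of $\xi^n\cap I$ meet by time $t$.
This gives \eqref{eq:L} with $R=1$, and Theorem~\ref{thm:ltg} applies.

For (d), rescale so that the least common majorant $F=f\vee\tilde f$ is a probability measure.
Sample from $F$, and give the particles independent uniform marks in $[0,1]$.
Let $\xi^n$ consist of those among the first $n$ particles whose marks are at most $df/dF$, and define $\tilde\xi^n$ using $d\tilde f/dF$.
The empirical measures converge to $f$ and $\tilde f$, and $n^{-1}|\xi^n\triangle\tilde\xi^n|\to\|f-\tilde f\|$.
Apply Lemma~\ref{lem:sub}, Theorem~\ref{thm:ltg}, and Lemma~\ref{lem:contr}(a).
The total variation norm is weakly lower semicontinuous, so (d) holds outside a countable set of times.
It holds for all $t>0$ because both solutions are right-continuous in that norm.
\end{proof}

\begin{rem}
By Lemma~\ref{lem:focus}(b) and \eqref{eq:below}, if $g$ has a density, then all mass at points where $v$ is not approximately differentiable disappears instantly.
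For example, nothing survives when $v$ is a Brownian path.
\end{rem}

\subsection{Velocity noise}
Let $\mu$ be a probability measure on $[-M,M]$.
Let $\rho(s)=\mu^s(\R)$ be the surviving fraction at time $s$ in the homogeneous system of unit density.
In this subsection $g$ has a density, which we also denote by $g(x)$.

\begin{thm}[{\bf Noise of critical order}]\label{thm:warm}
Let $g$ be a probability density, $v$ a Borel function, and $n\varepsilon_n\to c\in[0,\infty)$ with $\varepsilon_n\ge0$.
Let $\xi^n$ consist of the particles $(x_i,\,v(x_i)+\varepsilon_n\eta_i)$, $1\le i\le n$, where all $x_i\sim g$ and $\eta_i\sim\mu$ are independent.
Then $\nu^n\Rightarrow\nu$ almost surely, where $\nu$ is the unique solution for $(g,v)$ with the profile
\begin{equation}\label{eq:warm}
R(x,t)=\rho\Big(\frac{c\,g(x)\,t}{1+t\,v'(x)}\Big)\ \text{ for }t<\ts(x),\qquad R(x,t)=0\ \text{ otherwise.}
\end{equation}
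\end{thm}

\begin{proof}
Since $\varepsilon_n\to0$, we have $f_n\to f$ almost surely.
The function $\rho$ is positive, nonincreasing and right-continuous, so $R$ is a profile by Lemma~\ref{lem:focus}(b).
It remains to check \eqref{eq:L}.

First let $v=w\in C^1(\R)$.
Fix $t>0$ and a dyadic interval $I$ with $1+tw'>0$ on its closure.
Choose $\gamma>0$ such that $1+sw'\ge\gamma$ on $I$ for all $s\le t$.
Particles of $I$ that meet by time $t$ start within distance $2M\varepsilon_nt/\gamma=O(1/n)$ of each other.

Condition on $x_1=x$, where $x$ is an interior point of $I$ and a Lebesgue point of $g$ with $g(x)>0$.
Move with velocity $w(x)$, and magnify space around $x$ by the factor $ng(x)$.
The points $(y_j,\eta_j)$, $j\ge2$, with $y_j=ng(x)(x_j-x)$, converge to a Poisson process of intensity $dy\,\mu(d\eta)$.
In these coordinates the trajectories converge to
\[
s\mapsto y_j\big(1+sw'(x)\big)+c\,g(x)\,s\,\eta_j=\big(1+sw'(x)\big)\big(y_j+\vartheta(s)\eta_j\big),
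\]
where
\[
\vartheta(s)=\frac{c\,g(x)\,s}{1+sw'(x)}.
\]
The common factor is positive on $[0,t]$, and $\vartheta$ is strictly increasing there if $c>0$.
So the limiting system is the homogeneous system observed at time $\vartheta(s)$.
The hypotheses of Lemma~\ref{lem:local} hold because the positions are Poisson.
Thus the conditional probability that particle $1$ belongs to $(\xi^n\cap I)_t$ tends to $\rho(\vartheta(t))$.
Dominated convergence and \eqref{eq:conc} give
\[
\frac1n|(\xi^n\cap I)_t|\longrightarrow\int_I\rho\Big(\frac{c\,g(x)\,t}{1+tw'(x)}\Big)g(x)\,dx\quad\text{almost surely.}
\]
This holds simultaneously for all such dyadic $I$ and rational $t$.
Now \eqref{eq:diff} gives \eqref{eq:L}.

For a general $v$, almost every $x$ with $\ts(x)>0$ lies in one of the sets $D_j$ of Lemma~\ref{lem:focus}.
By Lemma~\ref{lem:contr}(a), replacing $v$ by $w_j$ changes $|(\xi^n\cap I)_t|$ by at most $2ng(I\setminus D_j)+o(n)$.
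Since $g(I\setminus D_j)/g(I)\to0$ as $I\downarrow x$ for almost every $x\in D_j$, the smooth case gives \eqref{eq:L} for $v$.
\end{proof}

For $c=0$ the profile \eqref{eq:warm} is the cold one.
For $c>0$, compression ($v'<0$) makes the local clock diverge at the focusing time, whereas expansion ($v'>0$) makes it converge to the finite value $cg/v'$.

\begin{ex}[{\bf Two-valued noise}]
If $\mu$ is uniform on $\{-1,1\}$, then $\rho(s)=e^{-2s}\big[I_0(2s)+I_1(2s)\big]$, where $I_0,I_1$ are modified Bessel functions \cite{EF85}.
The profile \eqref{eq:warm} is then fully explicit.
\end{ex}

\subsection{Arbitrary velocity distributions}
Let $F(dx,du)=dx\,\mu_x(du)$ be a probability measure on $\R^2$ with an absolutely continuous position marginal.
By Lemma~\ref{lem:final}, each $\mu_x^\infty$ is zero or a single atom.
Therefore
\[
f^*(dx,du)=dx\,\mu_x^\infty(du)
\]
is a stream.

\begin{thm}[{\bf General hydrodynamic limit}]\label{thm:general}
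Let $\xi^n$ consist of $n$ independent particles with law $F$.
Then $\nu^n\Rightarrow\nu$ almost surely, where $\nu$ is the solution for the stream $f^*$.
\end{thm}

\begin{proof}
First keep only the particles with $|u|\le M$, and restrict each $\mu_x$ to $[-M,M]$.
Almost every $x$ is a Lebesgue point of $x\mapsto\int\phi\,d\mu_x$ for all $\phi$ in a countable dense subset of $C[-M,M]$.
Condition on a particle at such a point $x$, and magnify both space and time by $n$.
The other particles converge to a Poisson process of intensity $dy\,\mu_x(du)$.
By Lemma~\ref{lem:local}, dominated convergence and \eqref{eq:conc}, almost surely
\[
\nu^n_{s/n}\longrightarrow dx\,\mu_x^s(du)\quad\text{weakly, for every integer }s\ge1 .
\]
The right side decreases to $f^*$ as $s\to\infty$.
Weak convergence is metrizable, so there are random integers $s_n\to\infty$ with $s_n/n\to0$ and $\nu^n_{s_n/n}\to f^*$.

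The configurations $\xi^n_{s_n/n}$ are subsets of the sample, and $f^*\le F$.
By Lemma~\ref{lem:sub}, they have the cold local profile.
For fixed $t>0$ and large $n$, their survivors at time $t$ are exactly $\xi^n_t$.
Theorem~\ref{thm:ltg} proves the claim for the truncated system.

It remains to remove the truncation.
By Lemma~\ref{lem:contr}(a), it changes $\nu^n_t$ by at most $F(|u|>M)+o(1)$ in total variation.
By Lemma~\ref{lem:final}, it changes $f^*$ by at most $F(|u|>M)$.
By Theorem~\ref{thm:cold}(d), the same bound holds for $\nu_t$.
Let $M\to\infty$ through the integers.
\end{proof}

\begin{ex}[{\bf Three superimposed streams}]
Let $b(x)>0$, $0\le p(x)\le1$, and
\[
\mu_x=g(x)\Big[p(x)\,\delta_{v(x)}+\frac{1-p(x)}2\big(\delta_{v(x)-b(x)}+\delta_{v(x)+b(x)}\big)\Big].
\]
In the symmetric three-velocity model with a proportion $p$ of static particles, a static particle survives with probability $(2-p^{-1/2})^2$ if $p>1/4$, and with probability zero otherwise \cite[Theorem 1]{HST21}.
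By symmetry and Lemma~\ref{lem:final}, no other velocity survives.
So the limit is the solution with velocity $v(x)$ and initial density $g(x)\max\{2\sqrt{p(x)}-1,0\}^2$.
\end{ex}

\subsection{Failure of the limit}
Theorem~\ref{thm:cold} allows singular positions, and Theorem~\ref{thm:general} allows several velocities at one point.
The two generalizations cannot be combined.

\begin{thm}[{\bf Oscillation}]\label{thm:counter}
There are an atomless, compactly supported probability measure $g$ and a probability measure $\mu$ on $\{0,1,2\}$ with the following property.
For $n$ independent particles with law $g\otimes\mu$, the expected fraction of survivors at time $1$ has no limit as $n\to\infty$.
\end{thm}

\begin{proof}
Let $\delta=3^{-102}$, and let $g$ be the law of $\sum_{k\ge1}(-\delta)^k3^{N_k}$, where the digits $N_k$ are independent and uniform on $\{1,\dots,100\}$.
This law is atomless and supported in $[-1/8,1/8]$.
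Let $\mu(1)=\mu(2)=\varepsilon$ and $\mu(0)=1-2\varepsilon$.
Order the positions as $x_1<\dots<x_n$, and put
\[
d_i=x_{i+1}-x_i,\qquad q_n=\frac1n\,\E\,|\{i:d_i<d_{i+1}\}|.
\]
Almost surely, no three trajectories meet at one point.

Let $Z$ be the number of survivors at time $1$, $U$ the initial number of moving particles, and $V$ the number of moving survivors.
Let $W$ be the number of collisions between two moving particles by time $1$.
Every collision involves a moving particle, so there are $U-V-W$ collisions and
\[
Z=n-2U+2V+2W .
\]
Clearly $\E U=2\varepsilon n$.
All constants below are absolute, for $\varepsilon\le1/16$.

A moving survivor has passed every initial position to its right.
So every static particle among its next four neighbors was removed by a moving particle among those four.
This requires at least two of the four to be moving, whence $\E V=O(\varepsilon^3n+1)$.

The particles between two partners annihilate among themselves.
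If there are $2k$ of them, at least $k$ are moving.
Thus non-adjacent partners contribute at most $n\varepsilon^2\sum_{k\ge1}(8\varepsilon)^k=O(\varepsilon^3n)$ to $\E W$.
Adjacent moving partners have velocities $(2,1)$.
If the next particle is static, such a pair $(i,i+1)$ collides exactly when $d_i<d_{i+1}$.
The remaining cases contribute $O(\varepsilon^3n+1)$.
Altogether,
\begin{equation}\label{eq:osc}
\E Z/n=1-4\varepsilon+2\varepsilon^2q_n+O(\varepsilon^3+1/n).
\end{equation}

Call a set of points with prescribed digits $N_1,\dots,N_k$ a $k$-cell.
Within a $(k-1)$-cell, the points have the form $a+(-\delta)^k(3^{N_k}+r)$ with $a$ fixed and $|r|<1/8$.
In particular, different $k$-cells lie in disjoint intervals.
Take $n=100^k/10$.
At most $2\cdot100^{k-1}=n/5$ consecutive triples fail to lie in a single $(k-1)$-cell.
The expected number of pairs that share a $k$-cell is at most $n/20$, so on average at most $n/10$ consecutive triples contain such a pair.

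Every other triple lies in one $(k-1)$-cell and has three distinct $k$-th digits.
For digits $j<l<m$ we have $3^m-3^l>3^l-3^j+1$.
So its two gaps increase if $k$ is even and decrease if $k$ is odd.
It follows that $q_n\ge0.7-2/n$ for even $k$, and $q_n\le0.3$ for odd $k$.
For a sufficiently small fixed $\varepsilon$, the claim follows from \eqref{eq:osc}.
\end{proof}

\section{Annihilation as pruning of a real tree}\label{sec:tree}

\subsection{The collision structure}
Let $(\tau,\pi)$ be a solution for a stream with the cold profile.
When both members of a pair die at their focusing times, the pairing need not be determined.
For example, a linear decreasing $v$ collapses a whole interval to one point.
We therefore let $\pi^+$ be the restriction of $\pi$ to those pairs $a<b$ for which $\tau<\ts$ holds at $a$ or at $b$.
By (A3), all mass outside the two marginals of $\pi^+$ has $\tau=\ts$.
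It either dies by focusing or lives forever.

\begin{lem}[{\bf Nesting}]\label{lem:nest}
The measure $\pi^+$ is determined by the stream.
It is carried by a family $P$ of pairs $a<b$ such that any two distinct intervals $[a,b]$ are disjoint or strictly nested.
Of two nested pairs, the inner one has the smaller meeting time.
\end{lem}

\begin{proof}
Take $G$ from Lemma~\ref{lem:screen}.
Divide $G\cap\{\tau<\infty\}$ into classes according to the space-time point $(x+\tau(x)v(x),\tau(x))$ of death.
By (A2), $\pi$-almost every pair lies in one class.

Let $a<b$ belong to one class, with death time $T$, and let $x\in G\cap(a,b)$.
The trajectory of $x$ first meets that of $a$ or $b$ at some time $T'\le T$.
If $\tau(x)\ge T'$, then Lemma~\ref{lem:screen} gives $\tau(x)=T'=T$, so $x$ is in the same class.
Otherwise $x$ dies before time $T$, strictly between the two trajectories.
In that case the whole class of $x$ lies in $(a,b)$, since a member starting outside would cross $a$ or $b$ while both are alive.

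Only countably many classes have three or more points.
To see this, choose points $x_1<x_2<x_3$ in such a class and rationals $r_1\in(x_1,x_2)$, $r_2\in(x_2,x_3)$.
Suppose another class has a triple separated by the same rationals.
Its middle point lies in $(x_1,x_2)$ or in $(x_2,x_3)$, and so the whole class lies in that interval.
This is impossible, because it has points below $r_1$ and above $r_2$.

A class with death time $T$ meets each $E_k$ with $t_k>T$ in at most one point.
By \eqref{eq:Ek} and \eqref{eq:below}, $\ts=\tau$ almost everywhere on that class.
Hence the countably many large classes carry no $\pi^+$-mass.
We may take $P$ to be the family of two-point classes, and the nesting statements follow.

For two solutions, perform this construction on a common set $G$ of full measure where their death times agree.
Almost every $x$ with $\tau(x)<\ts(x)$ has $\kappa(x)=1$ and a unique partner, determined by $\tau$.
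So the two collision measures agree on the pairs whose first coordinate is in $\{\tau<\ts\}$.
By symmetry, they have the same $\pi^+$.
\end{proof}

\subsection{The tree and its pruning}
Define
\[
H(x)=\pi^+\{(a,b):a<x<b\},\qquad x\in[-\infty,\infty].
\]
This function is continuous, because the marginals of $\pi^+$ are atomless, and it vanishes at $\pm\infty$.
We call $-H$ the {\it effective potential}.
For $x\le y$, put
\[
d(x,y)=H(x)+H(y)-2\min_{[x,y]}H .
\]
Identifying points at distance zero gives a compact real tree $\cT$; see \cite[Example 3.14]{Evans}.
We write $[x]$ for the point that represents $x$, and root the tree at $o=[\pm\infty]$.
The point $[x]$ has height $H(x)$.
It is an ancestor of $[y]$ exactly when $H(x)$ is the minimum of $H$ between $x$ and $y$.
The {\it length measure} assigns to each segment its length and gives no mass to the leaves.

Let $\Delta_z$ be the subtree of descendants of $z\in\cT$.
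Following \cite{KZ}, a function $\varphi$ on these subtrees that is nondecreasing under inclusion defines the pruning
\[
\cS_t(\varphi,\cT)=\{o\}\cup\{z\in\cT:\varphi(\Delta_z)\ge t\}.
\]
Here the subtrees retain their labels, so $\varphi$ may depend on more than their isometry classes.

\begin{thm}[{\bf Annihilation is pruning}]\label{thm:tree}
For every stream the following statements hold.
\begin{itemize}
\item[(a)] Each $(a,b)\in P$ satisfies $[a]=[b]$.
The map $(a,b)\mapsto[a]$ sends $\pi^+$ to the length measure of $\cT$.
In particular, the total length of $\cT$ is at most $g(\R)/2$.
\item[(b)] There is a function $\varphi$, nondecreasing under inclusion, such that
\[
\varphi(\Delta_{[a]})=\frac{b-a}{v(a)-v(b)}\quad\text{for $\pi^+$-almost every }(a,b).
\]
\item[(c)] For each $t>0$, up to a $\pi^+$-null set, the pairs that have not annihilated before time $t$ are exactly those mapped into $\cS_t(\varphi,\cT)$.
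\end{itemize}
\end{thm}

\begin{proof}
(a) By Lemma~\ref{lem:nest}, both $H(a)$ and $H(b)$ equal the mass of the pairs that enclose $[a,b]$.
Every point of $[a,b]$ is enclosed by these pairs.
So $H(a)=H(b)=\min_{[a,b]}H$, and $[a]=[b]$.

For rational $q$, the family $P_q=\{(a,b)\in P:a<q<b\}$ is totally ordered by inclusion.
On this family,
\[
H(a)=\pi^+\{(a',b')\in P_q:a'<a\}.
\]
The left marginal of $\pi^+$ is atomless.
Hence $H(a)$ is distributed according to Lebesgue measure on $[0,H(q)]$.
Since $[a]$ is the ancestor of $[q]$ at height $H(a)$, the restriction of $\pi^+$ to $P_q$ is sent to the length measure on the segment from $o$ to $[q]$.

The families $P_q$ cover $P$, so the distribution of $H(a)$ under $\pi^+$ has no atoms.
A continuous function has only countably many local minimum values.
Thus, for almost every pair, $H(a)$ is not such a value.
For those pairs,
\begin{equation}\label{eq:desc}
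[x]\in\Delta_{[a]}\quad\Longleftrightarrow\quad a\le x\le b,
\end{equation}
since a descendant outside $[a,b]$ would make $a$ or $b$ a local minimum of $H$.
Consequently, the preimage of the segment from $o$ to $[q]$ is $P_q$, up to a null set.
The image of $\pi^+$ therefore agrees with the length measure on each of these countably many segments.
Their union carries the image of $\pi^+$, and it contains every non-leaf point by continuity of $H$.
This proves (a).

(b) Let $\varphi(\Delta)$ be the $\pi^+$-essential supremum of $T(a,b)$ over the pairs with $[a]\in\Delta$, with value zero if these pairs have no mass.
This function is nondecreasing under inclusion.
By \eqref{eq:desc} and Lemma~\ref{lem:nest}, $\varphi(\Delta_{[a]})\le T(a,b)$ for almost every pair.
For rational $q$ and $s$, consider the set
\[
\{(a,b)\in P_q:\ \varphi(\Delta_{[a]})\le s<T(a,b)\}.
\]
If it had positive mass, one of its pairs would enclose a positive mass of its other pairs.
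That pair would have $\varphi(\Delta_{[a]})>s$, a contradiction.
So all these sets are null, and $\varphi(\Delta_{[a]})=T(a,b)$ almost everywhere.

(c) This follows from (b) and (A2).
\end{proof}

\begin{rem}
In Example~\ref{ex:two}, the function $H$ constructed here is the original excursion.
The velocity drop is $2$, so $\varphi(\Delta_{[a]})=(b-a)/2$, which is the length of the subtree.
We recover the pruning by length found in \cite{KZ}.
In general the effective potential is obtained from the solution, and differs from the integral of the velocity.
\end{rem}

\begin{rem}
The branches of $\cT$ describe the sinks.
By the proof of Lemma~\ref{lem:nest}, an inner pair dies inside the space-time triangle of an outer pair.
If $|v|\le M$, their collision points $(\sigma',T')$ and $(\sigma,T)$ thus satisfy $|\sigma-\sigma'|\le M(T-T')$.
So the collisions in each $P_q$ lie on an $M$-Lipschitz curve, and countably many such curves carry all of $\pi^+$.
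\end{rem}

\section{Discussion}\label{sec:disc}

The results separate 1-D ballistic annihilation into a local and a global problem.
The local problem is the homogeneous model.
It enters only through the final state $\mu^\infty$ in Theorem~\ref{thm:general} and the surviving fraction $\rho$ in Theorem~\ref{thm:warm}.
The global problem, which comprises the creation, motion and merging of sinks, is solved by Definition~\ref{def:sol} for all streams.
We have not computed $\mu^\infty$ or $\rho$ beyond the known cases.
In particular, our theorems do not determine the decay exponents for continuous velocity distributions \cite{BNRL93}, and they do not settle the bullet problem \cite{BM20}.

The restriction to atomless mass distributions is natural.
Consider three equal atoms whose trajectories pass through one point.
An arbitrarily small displacement of the middle atom selects either outer atom as the survivor, so no continuous rule can determine the outcome.
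Theorem~\ref{thm:counter} shows that a similar sensitivity persists without atoms, when several velocities share a singular distribution of positions.

Two questions seem accessible from here.
The first concerns fluctuations.
Inequality \eqref{eq:conc} bounds them by order $n^{-1/2}$, but identifies neither their limit law nor the rate at which the mean converges.
The second concerns random streams.
Theorem~\ref{thm:tree} assigns a random real tree to each of them.
For velocities $\pm1$ switching at Poisson epochs, this tree is a critical Galton--Watson tree and is invariant under pruning up to scale \cite{KZ}.
One can now ask which other velocity fields produce invariant trees, and which produce trees that approach an invariant law under pruning.

\begin{thebibliography}{99}

\bibitem{BF95} V.~Belitsky and P.~A.~Ferrari, {\it Ballistic annihilation and deterministic surface growth}, J. Stat. Phys. {\bf 80} (1995), 517--543.

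\bibitem{BNRL93} E.~Ben-Naim, S.~Redner and F.~Leyvraz, {\it Decay kinetics of ballistic annihilation}, Phys. Rev. Lett. {\bf 70} (1993), 1890--1893.

\bibitem{BG98} Y.~Brenier and E.~Grenier, {\it Sticky particles and scalar conservation laws}, SIAM J. Numer. Anal. {\bf 35} (1998), 2317--2328.

\bibitem{BM20} N.~Broutin and J.-F.~Marckert, {\it The combinatorics of the colliding bullets}, Random Structures Algorithms {\bf 56} (2020); arXiv:1709.00789.

\bibitem{Droz95} M.~Droz, P.-A.~Rey, L.~Frachebourg and J.~Piasecki, {\it Ballistic-annihilation kinetics for a multivelocity one-dimensional ideal gas}, Phys. Rev. E {\bf 51} (1995), 5541--5548.

\bibitem{ERS96} W.~E, Yu.~G.~Rykov and Ya.~G.~Sinai, {\it Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics}, Comm. Math. Phys. {\bf 177} (1996), 349--380.

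\bibitem{ERS24} F.~Echenique, J.~Root and F.~Sandomirskiy, {\it Stable matching as transport: a welfarist perspective on market design}, arXiv:2402.13378.

\bibitem{EF85} Y.~Elskens and H.~L.~Frisch, {\it Annihilation kinetics in the one-dimensional ideal gas}, Phys. Rev. A {\bf 31} (1985), 3812--3816.

\bibitem{Evans} S.~N.~Evans, {\it Probability and Real Trees}, Lecture Notes in Math. 1920, Springer, 2008.

\bibitem{Fed69} H.~Federer, {\it Geometric Measure Theory}, Springer, 1969.

\bibitem{GS62} D.~Gale and L.~S.~Shapley, {\it College admissions and the stability of marriage}, Amer. Math. Monthly {\bf 69} (1962), 9--15.

\bibitem{HST21} J.~Haslegrave, V.~Sidoravicius and L.~Tournier, {\it Three-speed ballistic annihilation: phase transition and universality}, Selecta Math. {\bf 27} (2021); arXiv:1811.08709.

\bibitem{HHP06} C.~Hoffman, A.~E.~Holroyd and Y.~Peres, {\it A stable marriage of Poisson and Lebesgue}, Ann. Probab. {\bf 34} (2006), 1241--1272.

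\bibitem{HPPS09} A.~E.~Holroyd, R.~Pemantle, Y.~Peres and O.~Schramm, {\it Poisson matching}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 45} (2009), 266--287.

\bibitem{KZ} Y.~Kovchegov and I.~Zaliapin, {\it Dynamical pruning of rooted trees with applications to 1D ballistic annihilation}, arXiv:1707.01984.

\bibitem{McD89} C.~McDiarmid, {\it On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.

\bibitem{Piasecki95} J.~Piasecki, {\it Ballistic annihilation in a one-dimensional fluid}, Phys. Rev. E {\bf 51} (1995), 5535--5540.

\bibitem{ST17} V.~Sidoravicius and L.~Tournier, {\it Note on a one-dimensional system of annihilating particles}, Electron. Commun. Probab. {\bf 22} (2017).

\end{thebibliography}

\end{document}
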